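# Fermi edge restoration by quantum spin impurities in the Tomonaga-Luttinger model at arbitrary repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the repulsive Tomonaga-Luttinger model coupled to a lattice of spin-1/2 impurities in a transverse field $\Delta$, with no harmonic approximation for the spins. We control the effective action of the charge modes to all orders, and we derive an inequality that bounds the electron momentum distribution of a general, non-Gaussian state by the occupation numbers of its density modes. It follows that, for every strength of the repulsion and every large enough $\Delta$, there is an impurity coupling at which the Fermi edge is restored, with a jump of at least $1-O(\ln^3\Delta/\Delta)$. We also prove that impurities coupled only to the spin densities of an unpolarized wire never restore the edge, which corrects an earlier claim.

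---

Electrons confined to a narrow quantum wire are usually described by the Tomonaga-Luttinger (TL) model [1]. In this model any repulsion replaces the jump of the momentum distribution at the Fermi point by a continuous power law, the mark of Luttinger liquid (LL) behavior [2]. Since the first experiments on semiconductor wires it has been asked whether impurities can bring the jump back.

Hu and Das Sarma [3] found such an effect in an approximate treatment of a disordered wire. Naón, von Reichenbach and Trobo [4] posed the question within the TL model. From a quadratic effective action for Kondo-like impurities they obtained a surface of couplings on which the LL exponent vanishes. Harmonic environments such as phonons can be treated exactly [5], and the attraction they induce can be balanced against the repulsion. Beyond quadratic models, the results known to us concern weak coupling. The renormalization group relates the jump to the flow of the marginal couplings [6], and Rozhkov [7] found perturbatively that a purely irrelevant interaction preserves it. These results do not settle the question for real spins, whose response is nonlinear, because an arbitrarily small residual exponent would remove the edge.

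In this letter we prove that spin-1/2 impurities restore the Fermi edge at arbitrarily strong repulsion. We also show that they must couple to the charge mode to do so, and this excludes the surface proposed in Ref. [4]. Our treatment of the collective modes uses the Helffer-Sjöstrand representation [8] and adapts the series method of Conlon, Spencer and Fahim [9]. Sharper estimates are known for lattice gradient fields [10], but we need continuous time and uniformity in $\Delta$, so we give a direct proof. The passage from collective modes to electrons rests on inequality (22), which to our knowledge is new.

We take a ring of integer length $L$ with an impurity at each integer point, set $v_F=1$, and measure momenta from the Fermi point. There are $\nu=1$ or $2$ spin species, and $\chi=\nu/\pi$. The number of electrons on each branch is fixed at its Fermi-sea value. The Hamiltonian is

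$$H=H_0+\frac U2\sum_j u_j^2+\sum_j\left(J\sigma^z_ju_j-\Delta\sigma^x_j\right),\tag{1}$$

$$u_j=\sum_{q\neq0}f(q)\sqrt{\frac{\chi|q|}{2L}}\,(b_q+b^\dagger_{-q})\,e^{iqj}.\tag{2}$$

Here $b_q$ are the charge bosons, and $H_0=\sum_q|q|b_q^\dagger b_q$, plus free spin modes if $\nu=2$. The field $u_j$ is the electron density smeared with a smooth even form factor $f$, supported inside $(-\pi,\pi)$, with $0\le f\le1$ and $f(0)=1$. The second term of (1) is thus the TL interaction $g_2=g_4=Uf^2$, with $U>0$. For $\nu=1$ the wire is spin polarized, its spin and charge densities are proportional, and $J$ is a longitudinal Kondo exchange. For $\nu=2$ the impurities are two-level centers coupled to the charge.

Let $c_k$, with $k\in\frac{2\pi}L(\mathbb Z+\frac12)$, annihilate a right mover of given spin, and let $N(k)=\langle c_k^\dagger c_k\rangle$. Put $\delta_k=c_k^\dagger c_k$ for $k>0$ and $\delta_k=c_kc_k^\dagger$ for $k<0$. We measure the edge at resolution $\kappa$ by

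$$Z_L(\kappa)=1-\frac{4\pi}{\kappa L}\sum_{\kappa/2<|k|\le\kappa}\langle\delta_k\rangle .\tag{3}$$

For $L\to\infty$ this becomes $Z(\kappa)$, the mean of $N(-k)-N(k)$ over $\kappa/2<k<\kappa$. As $\kappa\to0$, $Z(\kappa)$ tends to zero if $N$ is continuous, and to the jump if $N$ has one-sided limits.

We write $w=J^2/\Delta$ and assume $J>0$, $\Delta\ge1$ and $|w-U|\le\frac12\min(U,1/\chi)$. The letters $A$ and $\eta$ denote positive constants that depend only on $U$, $f$ and $\nu$, and may change from line to line.

We begin with the partition function at inverse temperature $\beta\ge L$. Let $z=(j,\tau)$, $p=(q,\omega)$, $\int dz=\sum_j\int_0^\beta d\tau$ and $V=L\beta$. Tracing out the spins leaves the weight $e^{W(u)}$ times a Gaussian measure of covariance $C$, where

$$W(u)=\sum_j\ln{\rm Tr}\,Te^{\int_0^\beta d\tau\,[\Delta\sigma^x-Ju_j(\tau)\sigma^z]},\qquad C(p)=\frac{\chi f^2q^2}{\omega^2+(1+\chi Uf^2)q^2},\tag{4}$$

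and $C=0$ at $q=0$. Since $C\le(U+1/\chi)^{-1}$, there is a $\theta<1$ such that $wC\le\theta$ for all allowed $w$. Also $V^{-1}\sum_pC\le A$. We make the integral finite dimensional by multiplying $C$ by a smooth cutoff at large $\omega$. No estimate will depend on this cutoff.

The derivatives of $W$ are cumulants of a spin path $\sigma(\tau)=\pm1$. By the Trotter formula, its law is a limit of ferromagnetic Ising rings in site-dependent fields. In such a system increasing functions are positively correlated [11], and the connected two-point function never exceeds its zero-field value (Corollary 1.3 of Ref. [12]). With $|\tau|$ the distance on the time circle, this gives

$$0\le W''(z,z')\le\delta_{jj'}J^2\,\frac{\cosh\Delta(\beta-2|\tau-\tau'|)}{\cosh\beta\Delta}\le2\delta_{jj'}J^2e^{-2\Delta|\tau-\tau'|}.\tag{5}$$

The middle bound integrates to $w\tanh\beta\Delta$. So $W''$, which is a covariance and hence a positive operator, has norm at most $w$ on both $L^2(dz)$ and $L^\infty$.

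The third cumulant of the spin path is

$${\rm cov}(\sigma_1\sigma_2,\sigma_3)-\langle\sigma_1\rangle{\rm cov}(\sigma_2,\sigma_3)-\langle\sigma_2\rangle{\rm cov}(\sigma_1,\sigma_3).$$

The functions $\sigma_1+\sigma_2\pm\sigma_1\sigma_2$ are increasing, so its modulus is at most $2\,{\rm cov}(\sigma_1+\sigma_2,\sigma_3)$. Take for $\tau_3$ the time outside the closest pair. Then (5) bounds the cumulant by $8e^{-\Delta d}$, where $d$ is the largest of the three distances. Hence $\iint dz'dz''\,|W'''|\le128J^3/\Delta^2\le A\Delta^{-1/2}$, and the Schur test gives

$$\|[W''(u)-W''(u')]X\|_2\le A\Delta^{-1/2}\|X\|_\infty\|u-u'\|_2 .\tag{6}$$

Now write $u=C^{1/2}\xi$. The effective action $\Phi=|\xi|^2/2-W$ is even and has Hessian $\Phi''\ge1-\theta$. Let $E$ be the expectation with weight $e^{-\Phi}$, and let $\mathcal L=-\nabla^2+\nabla\Phi\cdot\nabla\ge0$. We use three standard consequences of convexity [8,13]:

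1. ${\rm cov}(F,F')=E\,\nabla F\cdot(\mathcal L+\Phi'')^{-1}\nabla F'$.
2. ${\rm var}\,F\le E|\nabla F|^2/(1-\theta)$.
3. Two solutions of the Langevin equation generated by $-\mathcal L$, driven by the same noise, approach each other at rate at least $1-\theta$.

For random fields $X(z;\xi)$ we use the scalar product $(X,Y)=EV^{-1}\int dz\,\bar XY$, with norm $\|X\|$. Put $e_p=e^{ipz}$ and $\mathcal G=(1+\mathcal L)^{-1}$. The operator $\mathcal G$ acts on $\xi$ only, so it commutes with $C$. Expanding property 1 in powers of $W''$, we find the exact density propagator

$$S=C+C^2\Pi,\qquad\Pi(p)=\sum_{n\ge0}\big(e_p,(W''C\mathcal G)^nW''e_p\big),\qquad0\le\Pi\le\frac w{1-\theta}.\tag{7}$$

With $\mathcal G'=\mathcal G-E$, which also has norm at most one, we define the self-energy

$$\Sigma=\sum_{n\ge0}\Sigma_n,\qquad\Sigma_n(p)=\big(e_p,(W''C\mathcal G')^nW''e_p\big),\qquad|\Sigma_n|\le w\theta^n.\tag{8}$$

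Insert $\mathcal G=E+\mathcal G'$ in (7) and group the terms by the position of the first $E$. By translation invariance this gives $\Pi=\Sigma+\Sigma C\Pi$. Therefore, wherever $C\neq0$,

$$S^{-1}=C^{-1}-\Sigma,\qquad C\le S\le C/(1-\theta).\tag{9}$$

Let us first estimate the size of the terms in (8). Denote by ${\rm Lip}\,X$ the Lipschitz constant of the map $\xi\mapsto X\in L^2(dz)$. Each Fourier coefficient $V^{-1}\int dz\,\bar e_pX$ has Lipschitz constant at most $V^{-1/2}{\rm Lip}\,X$. By property 2, for any Fourier multiplier $M$,

$$\|M(1-E)X\|^2\le A\,({\rm Lip}\,X)^2\;V^{-1}\sum_p|M(p)|^2.\tag{10}$$

By (6), the field $X_0=W''e_p$ has ${\rm Lip}\,X_0\le A\Delta^{-1/2}$. For $n\ge1$ we thus obtain

$$|\Sigma_n|\le\theta^{n-1}\|C^{1/2}(1-E)X_0\|^2\le A\theta^{n-1}/\Delta .\tag{11}$$

The term $\Sigma_0$ is the cosine transform of $EW''$ and depends only on $\omega$. From (5), and from (6) with $u'=0$ and $X=1$,

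$$|\Sigma_0(\omega)-\Sigma_0(0)|\le A\min(1,\omega^2/\Delta^2),\qquad|\Sigma_0(0)-w\tanh\beta\Delta|\le A\Delta^{-1/2}.\tag{12}$$

The behavior at $p\to0$ needs more care, because $C$ is discontinuous there. Take a small $\rho$ and put $\ell=\ln(1/\rho)$. Split $C=C_<+C_>$ with a smooth cutoff, so that $C_<$ vanishes for $|p|\ge\rho$ and $C_>$ vanishes for $|p|\le\rho/2$.

The derivatives of $C$ of order $i$ are $O(|p|^{-i})$ near the origin and $O(\omega^{-2})$ at large $\omega$. Hence a dyadic piece of $C$ at $|p|\sim\rho'\le1$ has a kernel bounded by $A\rho'^2(1+\rho'|z|)^{-4}$. The part with $|p|\gtrsim1$ obeys the same bound with $\rho'=1$. Summing the pieces, and periodizing to the torus, we get

$$\int dz\,|C_>(z)|\le A\ell,\qquad\int dz\,|z||C_>(z)|\le A/\rho,\qquad V^{-1}\sum_pC_<^2\le A\rho^2 .\tag{13}$$

The last bound counts the modes with $q\ne0$ and $|p|\le\rho$, using $\beta\ge L$.

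Define $X_m=(W''C_>\mathcal G')^mX_0$ and $\Sigma_m^>=(e_p,X_m)$. The operator $\mathcal G=\int_0^\infty dt\,e^{-t}e^{-t\mathcal L}$ is an average over Langevin paths. So $\mathcal G'$ at most doubles the supremum norm over $z$ and $\xi$, and by property 3 it does not increase Lipschitz constants. Induction with (5), (6) and (13) gives

$$\|X_m\|_\infty+{\rm Lip}\,X_m\le(A\ell)^{m+1}.\tag{14}$$

Replacing the factors $C$ by $C_>$ one at a time, we have

$$\Sigma_n-\Sigma_n^>=\sum_{m<n}\big(e_p,(W''C\mathcal G')^{n-1-m}\,W''C_<\mathcal G'X_m\big).$$

By (10), (13) and (14), its modulus is at most $\rho(A\ell)^n$.

In $\Sigma_n^>(p)$ the momentum enters only through a phase $e^{-ip(z-z')}$ in each of the $2n+1$ kernels. We change these phases one at a time and estimate in the supremum norm. The first moments of the kernels are bounded by (5) and (13), so $|\Sigma_n^>(p)-\Sigma_n^>(p')|\le(A\ell)^n|p-p'|/\rho$ for $n\ge1$.

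Consequently $|\Sigma_n(p)-\Sigma_n(p')|\le\rho(A\ell)^n$ when $|p|,|p'|\le\rho^2$. We use this for $n\le\ell/(2\ln A\ell)$, where it sums to $O(\rho^{1/2})$, and we use (8) for larger $n$. Setting $x=\rho^2$, we find for $|p|,|p'|\le x$

$$\sum_{n\ge1}|\Sigma_n(p)-\Sigma_n(p')|\le A\,\epsilon(x),\qquad\epsilon(x)=e^{-\eta\ell_x/\ln\ell_x},\quad\ell_x=\max(3,\ln x^{-1}).\tag{15}$$

For $x$ of order one or larger this already follows from (8). Every positive power of $\epsilon$ is summable over dyadic scales $x\to0$.

We now remove the frequency cutoff and let $\beta\to\infty$. At fixed $L$ the spectrum of $H$ is discrete. Its ground state is unique by the Perron-Frobenius theorem, applied in the basis where the densities and the $\sigma^z_j$ are diagonal. So $S$ converges, and by (9) so does $\Sigma$. Let $s_L(J)=\Sigma(2\pi/L,0)$. Equations (11), (12) and (15) give, uniformly in $L$,

$$|\Sigma(p)-s_L|\le A\min(1,\omega^2/\Delta^2)+A\min\big(\Delta^{-1},\epsilon(|p|)\big),\qquad|s_L-w|\le A\Delta^{-1/2}.\tag{16}$$

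To tune the model we also need continuity in $J$, uniformly in $L$. Return for a moment to finite $\beta$ and finite cutoff, where the first bound in (16) also holds. Drive the stationary Langevin processes for $J$ and $J'$ with the same noise. From (5) we have $\|\partial_JW'\|_2\le V^{1/2}+A\|u\|_2$, so

$$\frac d{dt}|\xi-\xi'|\le-(1-\theta)|\xi-\xi'|+A|J-J'|\big(V^{1/2}+\|u'\|_2\big).$$

At large times $E\|u-u'\|_2^2\le AV|J-J'|^2$. The Parseval identity and the Schwarz inequality then give $V^{-1}\sum_p|S_J-S_{J'}|\le A|J-J'|$.

For small $\rho$ and $L\ge A/\rho$, the region $\rho/2\le|q|\le\rho$, $|\omega|\le\rho$ contains at least $\eta\rho^2V$ modes, all with $S\ge C\ge\eta$. By (9), at one of them $|\Sigma_J-\Sigma_{J'}|\le A|J-J'|/\rho^2$. Combining this with (16) and taking the limits again,

$$|s_L(J)-s_L(J')|\le A\epsilon(\rho)+A|J-J'|/\rho^2 .$$

By the Arzelà-Ascoli argument, $s_L$ converges uniformly along a sequence $L\to\infty$ to a continuous function $s$. For large $\Delta$, the second bound in (16) shows that $s-U$ has opposite signs at the two ends of the allowed range of $w$. Hence there is a coupling $J_c$, independent of $L$, with

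$$s(J_c)=U,\qquad J_c^2/\Delta=U+O(\Delta^{-1/2}).\tag{17}$$

We can now compute the occupation $n_q=\langle b_q^\dagger b_q\rangle=n_{-q}$ of the collective modes. It vanishes where $f(q)=0$. Elsewhere, by (9), the operator $Q=b_q+b_{-q}^\dagger$ has propagator

$$D=\frac{2|q|}{\omega^2+q^2+q^2h},\qquad h=\chi f^2(U-\Sigma).$$

For $P=b_q-b^\dagger_{-q}$ one has $[H,Q]=-|q|P$ and $[P,Q^\dagger]=2$. The propagator of $P$ is therefore $(2|q|-\omega^2D)/q^2$. Since $\langle QQ^\dagger+PP^\dagger\rangle=4n_q+2$, we get the exact formula

$$n_q=\int\frac{d\omega}{4\pi}\,\frac{|q|\,h\,(\omega^2-q^2)}{(\omega^2+q^2)(\omega^2+q^2+q^2h)} .\tag{18}$$

By (9), the last factor in the denominator is at least $(1-\theta)(\omega^2+q^2)$. We insert (16) in (18). Its first term contributes at most $A|q|/\Delta$. Its second term contributes at most $A/\Delta$. Splitting the integral at $|\omega|=|q|^{1/2}$ shows that this contribution is also at most $A\epsilon(|q|)$, with a smaller $\eta$. Thus

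$$n_q\le A|U-s_L|+A\min\big(\Delta^{-1},\epsilon(|q|)\big).\tag{19}$$

This is the first of our results. At $J_c$, in the thermodynamic limit, the long-wavelength modes return to their free vacuum, with all anharmonic effects included.

We turn to the momentum distribution. In a Gaussian state it is determined by the $n_q$, but our state is not Gaussian, so we derive a bound that needs no such property. Consider one branch of fermions with fixed particle number, in any state, possibly entangled with other degrees of freedom. For $q>0$ put $\lambda_q=2\pi/Lq$ and $B_q=\lambda_q^{1/2}\sum_kc_k^\dagger c_{k+q}$. These are canonical bosons, and [1,2]

$$[c_k,B_q]=\lambda_q^{1/2}c_{k+q},\qquad[c_k,B_q^\dagger]=\lambda_q^{1/2}c_{k-q},\qquad\sum_k|k|\delta_k=\sum_{q>0}qB_q^\dagger B_q .\tag{20}$$

We assume only that $m_q=\langle B_q^\dagger B_q\rangle$ is finite and vanishes for large $q$. We define

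$$\mathcal E(\Lambda)=\frac{2\pi}{L\Lambda^2}\sum_{0<q\le\Lambda}q\,m_q .$$

The idea is to empty the modes one octave at a time, starting from the top, and to follow the change of $\langle\delta_k\rangle$. We may take the state to be a vector $\Psi$, by purification. Suppose the modes above $2\Lambda$ are already empty. For $\Lambda<q\le2\Lambda$, add auxiliary oscillators $a_q$ in their vacuum and set

$$\Psi_t=e^{tR}\Psi,\qquad R=\sum_{\Lambda<q\le2\Lambda}(a_q^\dagger B_q-B_q^\dagger a_q).$$

In $\Psi_t$ the modes $B_q$ and $a_q$ of this octave have occupations $m_q\cos^2t$ and $m_q\sin^2t$. The other modes are unaffected. At $t=\pi/2$ the octave is empty.

By (20), $[c_k,R]=Y_+-Y_-$, where $Y_+=\sum\lambda_q^{1/2}a_q^\dagger c_{k+q}$ and $Y_-=\sum\lambda_q^{1/2}a_qc_{k-q}$, with sums over the octave. Let $|k|\le\Lambda/2$. Then $k+q>\Lambda/2$ and $k-q<-\Lambda/2$, and the canonical relations give

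$$\{Y_\pm,Y_\pm^\dagger\}=\sum_{\Lambda<q\le2\Lambda}\lambda_q\big(a_q^\dagger a_q+\delta_{k\pm q}\big).\tag{21}$$

The anticommutator bounds both $Y^\dagger Y$ and $YY^\dagger$, a familiar device for odd operators (see, e.g., Ref. [14]).

In $\Psi_t$ we have $\sum\lambda_q\langle a_q^\dagger a_q\rangle\le4\mathcal E(2\Lambda)$. The last identity in (20) gives $\sum\lambda_q\langle\delta_{k+q}+\delta_{k-q}\rangle\le8\mathcal E(2\Lambda)$. The two anticommutators therefore have total expectation at most $16\mathcal E(2\Lambda)$, so that

$$\|[c_k,R]\Psi_t\|^2,\ \ \|[c_k^\dagger,R]\Psi_t\|^2\le32\,\mathcal E(2\Lambda).$$

Since $e^{tR}$ is unitary, these norms bound the rates of change of $\|c_k\Psi_t\|$ and $\|c_k^\dagger\Psi_t\|$. As $\sqrt{32}\,\pi/2<9$, emptying the octave changes $\langle\delta_k\rangle^{1/2}$ by at most $9\,\mathcal E(2\Lambda)^{1/2}$.

We do this for all $\Lambda=2^j\kappa$ with $j\ge1$. In the final state only modes with $q\le2\kappa$ are occupied, and there (20) gives $1-Z_L(\kappa)\le16\,\mathcal E(2\kappa)$. For $\kappa L\ge8\pi$ the sum in (3) has total weight at most 3. The Minkowski inequality, with $9\sqrt3<16$, then yields for the original state

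$$1-Z_L(\kappa)\le256\Big[\sum_{j\ge1}\mathcal E(2^j\kappa)^{1/2}\Big]^2 .\tag{22}$$

We are now able to say which impurities restore the edge. Consider first the pure Kondo coupling of Ref. [4]. Take $\nu=2$ and replace the impurity terms in (1) by any Hamiltonian built from impurity operators and the spin densities of the two branches. The size, positions and dynamics of the impurity spins are arbitrary, and spin flips are allowed. All these operators commute with the charge bosons. A ground state is then the product of the clean TL charge state and some state of the remaining variables. The charge state is Gaussian, with

$$n_q=\tfrac14(K+K^{-1}-2),\qquad K=(1+\chi Uf^2)^{-1/2},\qquad\alpha\equiv n_{q\to0}>0 .$$

By the bosonization identity [2], the charge bosons enter $\psi^\dagger(x)\psi(y)$ only through the factor $e^{F^\dagger}e^{-F}$, where $F=\sum_{q>0}(\lambda_q/2)^{1/2}(e^{iqx}-e^{iqy})b_q$. Its expectation is $\exp\{-\sum_{q>0}\lambda_qn_q[1-\cos q(x-y)]\}$, which is the characteristic function of a compound Poisson distribution. In any thermodynamic limit, therefore,

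$$N=\mu*N^{(0)},\qquad\hat\mu(x)=\exp\Big[-\int_0^\infty\frac{dq}q\,n_q(1-\cos qx)\Big].\tag{23}$$

Here $N^{(0)}$ is computed with the charge state replaced by the free vacuum. It is the momentum distribution of a fermion state, so $0\le N^{(0)}\le1$ whatever the impurities do.

For $|x|\ge1$ we have $|\hat\mu|+|x\hat\mu'|\le A|x|^{-\alpha}$. Cut $\hat\mu$ into smooth dyadic pieces with $|x|\sim2^j$, and use $\|g\|_1^2\le A\|\hat g\|_2\|\hat g'\|_2$. The $j$th piece of $\mu$ has $L^1$ norm at most $A2^{-j\alpha}$, and its derivative has $L^1$ norm at most $A2^{j(1-\alpha)}$. Hence

$$|N(k)-N(k')|\le A\sum_{j\ge0}2^{-j\alpha}\min(1,2^j|k-k'|).$$

So $N$ is Hölder continuous, with exponent $\alpha$ if $\alpha<1$ and with every exponent below one otherwise. *Impurities coupled only to the spin densities never restore the Fermi edge.*

In Ref. [4] the charge exponent is canceled by a negative term that does not depend on the charge coupling $r$. Setting $r=0$ in the same formula leaves a negative exponent and an unbounded $N$, in conflict with the Pauli principle. The restoration surface found there cannot be realized by a quantum state.

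For the Hamiltonian (1) the outcome is different. Here $m_q=n_q/\nu$, because the spin modes, if present, are in their vacuum. Since $m_q=0$ for $q\ge\pi$,

$$\mathcal E(\Lambda)\le\min(1,\pi^2/\Lambda^2)\max_{q\le\Lambda}m_q .$$

Set $J=J_c$, insert (19) in (22), and let $L\to\infty$ at fixed $\kappa$. The term $|U-s_L|$ drops out by (17). Put $\Lambda_*=\exp[-(\ln\Delta)^{3/2}]$. The octaves above $\Lambda_*$ contribute at most $A\Delta^{-1/2}(\ln\Delta)^{3/2}$ to the sum in (22). Below $\Lambda_*$ we have $\epsilon^{1/2}\le A\Delta^{-1/2}\epsilon^{1/4}$, so these octaves contribute at most $A\Delta^{-1/2}$, however small $\kappa$ is. Finally, since $0\le N\le1$, a further subsequence makes $N$ converge weakly. We have proved the central statement of this letter.

**Theorem.** *For every $U>0$, every form factor $f$ as above and $\nu=1,2$, there are constants $A$ and $\Delta_0$ with the following property. For each $\Delta\ge\Delta_0$ there are a coupling $J_c$, with $J_c^2/\Delta=U+O(\Delta^{-1/2})$, and a sequence $L\to\infty$ along which the ground-state momentum distribution of (1) at $J=J_c$ converges weakly and satisfies*

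$$Z(\kappa)\ge1-A\,\frac{\ln^3\Delta}{\Delta}>0\qquad\text{for all }\kappa>0 .\tag{24}$$

*In particular, $N(k)$ is discontinuous at the Fermi point.*

To see where this surface lies in the phase diagram, let $J$ vary over the allowed range. Taking $L\to\infty$ and then $q\to0$ in (18), with the help of (16), we find

$$n_q\to\tfrac14(K_*+K_*^{-1}-2),\qquad K_*=\big[1+\chi(U-s(J))\big]^{-1/2}.$$

The long-wavelength density fluctuations are those of a repulsive LL at the lower end of the range and of an attractive LL at the upper end. The edge appears at every $J$ where $K_*=1$. The harmonic approximation, $\Sigma=4w\Delta^2/(\omega^2+4\Delta^2)$, would place this point at $J^2=U\Delta$. Equations (17) and (24) bound the shift caused by the nonlinearity of the spins and show that the jump survives it.

The theorem has some limits. It uses the same form factor for both interactions in (1), and it controls $N(k)$ after averaging over an octave in $k$. We have not shown that $J_c$ is unique or independent of the sequence of lengths, nor that the jump is absent whenever $K_*\neq1$. We make no claim about a quasiparticle pole, which need not accompany a jump in one dimension [7].

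To conclude, we have obtained a convergent expansion for the collective modes of a TL liquid coupled to quantum spins, together with a general inequality, Eq. (22), that turns information on these modes into a bound on the Fermi edge. Exchange with the spin sector alone always leaves the momentum distribution continuous (Eq. (23)). When the impurities act on the charge mode, as a longitudinal Kondo exchange does in a polarized wire, they restore the edge at any strength of the repulsion (Eq. (24)).
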